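\documentclass{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref,cleveref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Entanglement growth from a product state in random Clifford circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional brickwork circuit of independent, uniformly random Clifford gates, with $k$ qudits of prime dimension $q$ on each site. We show that the amount by which its entanglement entropy falls short of the maximal value follows a discrete deformed polynuclear growth model with parameter $t=1/q$, up to an error of order $q^{-k}T$ at depth $T$.

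For a product initial state, we deduce that the entropy grows at the rate $k-\sum_{a\ge1}(1+q^{a-1/2})^{-1}+\mathcal{O}(q^{-k})$, and that it has Tracy--Widom GOE fluctuations of order $T^{1/3}$ whenever $T^{2/3}=o(q^k)$. In this range, this confirms the one-point Kardar--Parisi--Zhang behavior predicted by Nahum, Ruhman, Vijay, and Haah. The proofs use Hall--Littlewood polynomials to match the growth model, under flat initial data, with an average over the compact symplectic group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{random circuit} is a model for chaotic quantum dynamics, in which a chain of spins evolves through independent, local, random unitary gates. We will be concerned with the following standard example. Fix a prime $q$ and an integer $k\ge1$. Place $k$ qudits (copies of $\mathbb{C}^q$) at each half-integer in an interval $(-L,L)$, so that every site has dimension $q^k$. The integers between the sites are called \emph{cuts}. At each time $\tau\ge1$, and for each cut $x\equiv\tau \pmod 2$, we apply to the two sites adjacent to $x$ an independent, uniformly random \emph{Clifford gate}, that is, a unitary normalizing the Pauli group.

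Let $S(x,\tau)$ denote the von Neumann entropy, in base $q$, of the sites to the left of $x$ after $\tau$ steps. When discussing $S(x,T)$, we always assume that $x\equiv T \pmod 2$ and $|x|+T<L$, so that the ends of the chain play no role.

Nahum--Ruhman--Vijay--Haah \cite{NRVH} predicted that entanglement in such circuits belongs to the Kardar--Parisi--Zhang (KPZ) universality class. In particular, starting from a product state, $S(x,T)$ should grow at a deterministic \emph{entanglement velocity} and fluctuate on the scale $T^{1/3}$. They derived this for Haar random gates placed at random locations, in the limit of infinite local dimension. There the entropy equals the size of a minimal cut through the circuit, so all of its randomness comes from the positions of the gates.

In the brickwork circuit the minimal cut is deterministic, and any fluctuations must come from the gates themselves. Whether they do was questioned by von Keyserlingk--Rakovszky--Pollmann--Sondhi \cite{vK}. Zhou--Nahum \cite{ZN} argued in favor by a non-rigorous replica calculation for Haar gates. For Clifford gates the evidence is numerical; see \cite{NRVH,SSLT} and, for a related observable, \cite{TR}. As for the velocity, the minimal cut and the computation of the average purity in \cite{NVH,vK} give
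\begin{equation}\label{old}
(k-\log_q2)\,T\le \E\big[S(x,T)\big]\le kT.
\end{equation}
To our knowledge, for uniformly random Clifford gates and a product initial state, neither the constant term of the velocity nor the law of the fluctuations has been determined. The purpose of this paper is to find both when the local dimension is large.

To describe the results, set $t=1/q$ and
\begin{equation}\label{vsigma}
x_a=t^{a-1/2};\qquad \vv=\sum_{a=1}^{\infty}\frac{x_a}{1+x_a};\qquad \sigma=\Bigg(\sum_{a=1}^{\infty}\frac{x_a(1-x_a)}{(1+x_a)^3}\Bigg)^{1/3}.
\end{equation}
For qubits, $\vv\approx0.9927$ and $\sigma\approx0.714$. We establish two statements about the circuit started from $|0\rangle\otimes\cdots\otimes|0\rangle$; both are contained in \Cref{main} below. The first holds for every fixed $k$, and reads
\begin{equation*}
\limsup_{T\to\infty}\Big|\,T^{-1}\E\big[S(x,T)\big]-(k-\vv)\Big|\le Cq^{-k},
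\end{equation*}
where $C$ depends only on $q$. The second is that, if $k=k(T)$ satisfies $T^{2/3}=o(q^k)$, then
\begin{equation*}
\lim_{T\to\infty}\PP\bigg[\frac{(k-\vv)T-S(x,T)}{2^{-1}\sigma T^{1/3}}\le s\bigg]=F_{\mathrm{GOE}}(s),
\end{equation*}
where $F_{\mathrm{GOE}}$ is the Tracy--Widom distribution of the Gaussian Orthogonal Ensemble (GOE). This is the law expected for a flat KPZ interface. Observe that $\sigma$ does not depend on $k$, so the fluctuations survive in the limit of infinite local dimension.

The second statement falls short of the full prediction of \cite{NRVH}, in that it requires $k$ to grow logarithmically with the depth. We do not determine the fluctuations for fixed $k$ as $T\to\infty$, and we say nothing about Haar gates or multi-point distributions.

Our proofs start from the work of Aggarwal--Borodin--Wheeler \cite{ABW} on deformed polynuclear growth (PNG). They observed that an infinitely fused stochastic vertex model, after its horizontal arrows are complemented, becomes a growth model with weights $\Psi_A$ that remains solvable through Hall--Littlewood polynomials. Their $t$-PNG model is its limit as $A\to\infty$. We show in \Cref{coupling} that the member $A=1$ of this family governs the \emph{deficit} $k\tau-S(x,\tau)$, for any initial stabilizer state. Here $k$ plays the part of the level of fusion, and passing to the deficit plays the part of complementation. The entropy profile of the circuit is not itself a Markov process, but the moment method for ranks of random matrices (see Wood \cite{Wood}) shows that it is close to one. Links between such ranks and Hall--Littlewood polynomials also appear in Nguyen--Van Peski \cite{NVP}.

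The analysis in \cite{ABW} concerns droplet initial data, whereas a product state gives flat data. For the asymmetric exclusion process and the six-vertex model, flat asymptotics follow from Aggarwal--Corwin--Hegde \cite{ACH}, but that work does not treat fused weights. We instead prove, in \Cref{matching}, an exact matching with an average over the symplectic group. At $t=0$, averages of this kind go back to Baik--Rains \cite{BR}; see also Bisi--Zygouras \cite{BZ}. Our derivation borrows from the Hall--Littlewood processes of Borodin--Bufetov--Wheeler \cite{BBW} and the half-line $q$-boson system of van Diejen--Emsiz \cite{vDE}. The independent shift of the height appearing in it was used by Imamura--Mucciconi--Sasamoto \cite{IMS}, in connection with the free boundary Schur measures of \cite{BBNV}. To extract asymptotics, we combine a Gaussian linearization with an identity of Basor--Ehrhardt \cite{BE}, as Murthy \cite{Murthy} did for unitary matrix integrals.

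The paper proceeds as follows. \Cref{Prelim} lists the known results that we use. \Cref{Model} introduces the growth model, and \Cref{Reduction} couples it with the circuit. \Cref{Match} proves the matching, from which \Cref{Asymptotics} derives the limit theorems. \Cref{Estimate} contains a determinant estimate.

Throughout, $t=1/q$. We write $(t)_m=\prod_{i=1}^m(1-t^i)$ for $m\in\Z_{\ge0}\cup\{\infty\}$, and $1/(t)_m=0$ for $m<0$. Gaussian binomial coefficients are denoted by $\binom{n}{m}_t$ or $\binom{n}{m}_q$, according to the base. The constants $C,c>0$ depend only on $q$ unless stated otherwise.

\section{Preliminaries}\label{Prelim}

This section records facts about stabilizer states in \Cref{Stab}, Hall--Littlewood polynomials in \Cref{HL}, and the symplectic group in \Cref{Sp}.

\subsection{Stabilizer States}\label{Stab}

A \emph{stabilizer state} is the image of $|0\rangle\otimes\cdots\otimes|0\rangle$ under a Clifford unitary. Attach to each site $i$ the space $X_i=\mathbb{F}_q^{2k}$, with a nondegenerate alternating form, and set $\mathcal{L}_x=\bigoplus_{i<x}X_i$. We use the following standard description \cite{Fattal,Gross,NW}. A stabilizer state determines a Lagrangian subspace $V\subset\bigoplus_iX_i$. A Clifford gate acts on $V$ by a symplectic transformation of the two sites involved, which is uniformly distributed if the gate is. The entropy across the cut $x$ is
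\begin{equation}\label{entropy}
S(x)=\tfrac12\dim\mathcal{L}_x-\dim(V\cap\mathcal{L}_x).
\end{equation}
All R\'enyi entropies of the state take this same value.

\subsection{Hall--Littlewood Polynomials}\label{HL}

Fix an integer $u\ge1$. A \emph{signature} is a sequence of integers $\lambda=(\lambda_1\ge\cdots\ge\lambda_u)$. For $j\in\Z$, let $\lambda_j'=\#\{i:\lambda_i\ge j\}$ and $m_j(\lambda)=\lambda_j'-\lambda_{j+1}'$. We identify nonnegative signatures with partitions of length $\ell(\lambda)\le u$. Set
\begin{equation*}
B_\lambda=\prod_{j\in\Z}(t)_{m_j(\lambda)};\qquad b_\lambda=\prod_{j\ge1}(t)_{m_j(\lambda)},
\end{equation*}
so that $B_\lambda=b_\lambda(t)_{u-\ell(\lambda)}$ for partitions. The Hall--Littlewood polynomials
\begin{equation}\label{P}
P_\lambda(z)=\frac{(1-t)^u}{B_\lambda}\sum_{w\in\mathfrak{S}_u}w\Bigg(z_1^{\lambda_1}\cdots z_u^{\lambda_u}\prod_{i<j}\frac{1-tz_j/z_i}{1-z_j/z_i}\Bigg)
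\end{equation}
form a basis of the symmetric Laurent polynomials in $z_1,\ldots,z_u$. They satisfy $\langle P_\lambda,P_\mu\rangle=B_\lambda^{-1}\mathbf{1}_{\lambda=\mu}$, where
\begin{equation*}
\langle f_1,f_2\rangle=\frac{1}{u!\,(1-t)^u}\int f_1\overline{f_2}\prod_{i\ne j}\frac{1-z_i/z_j}{1-tz_i/z_j}
\end{equation*}
and the integral is over the unit torus with its Haar probability measure; see Chapters III and VI.9 of \cite{Mac}.

Let $g(z)=\prod_i(1-t^{1/2}z_i)^{-1}$. The Pieri rule for complete homogeneous symmetric functions \cite[Theorem 1]{KL} gives $gP_\kappa=\sum_\lambda U(\kappa,\lambda)P_\lambda$, where
\begin{equation}\label{U}
U(\kappa,\lambda)=\prod_{j\in\Z}t^{(\lambda_j'-\kappa_j')^2/2}\binom{\lambda_j'-\kappa_{j+1}'}{\lambda_j'-\kappa_j'}_t
\end{equation}
if $\kappa_i\le\lambda_i$ for all $i$, and $U(\kappa,\lambda)=0$ otherwise. For partitions only the factors with $j\ge1$ matter, so $U(\kappa,\lambda)$ does not depend on $u$. Taking adjoints, we find on the torus that
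\begin{equation}\label{Ustar}
\overline{g}P_\lambda=\sum_\kappa U^*(\lambda,\kappa)P_\kappa,\qquad\text{where}\quad U^*(\lambda,\kappa)=U(\kappa,\lambda)\frac{B_\kappa}{B_\lambda}.
\end{equation}
We will also need the following limiting case of the $q$-Chu--Vandermonde sum \cite{GR}. For integers $N,d\ge0$,
\begin{equation}\label{durfee}
\sum_{j=0}^{N}\frac{t^{j(j+d)}}{(t)_j(t)_{j+d}(t)_{N-j}}=\frac{1}{(t)_N(t)_{N+d}}.
\end{equation}

\subsection{Averages Over the Symplectic Group}\label{Sp}

Let $\E_u$ denote the expectation over a Haar random matrix $M$ in the compact symplectic group of $2u\times2u$ matrices. Its eigenvalues $(y_1,\ldots,y_{2u})=(z_1,z_1^{-1},\ldots,z_u,z_u^{-1})$ have density proportional to $\prod_i|1-z_i^2|^2\prod_{i<j}|1-z_iz_j|^2|1-z_i/z_j|^2$. Set $p_m=\operatorname{Tr}M^m\in\mathbb{R}$ and
\begin{equation}\label{Xi}
\Xi=\prod_{a<b}\frac{1}{1-ty_ay_b}=\exp\Bigg(\sum_{m=1}^\infty\frac{t^m}{2m}\big(p_m^2-p_{2m}\big)\Bigg).
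\end{equation}
By Littlewood's identity, $\Xi=\sum t^{|\rho|/2}s_\rho(y)$, summed over partitions $\rho$ with even columns and $\ell(\rho)\le2u$. Each of these Schur functions has expectation $1$ (see \cite{BR}), so
\begin{equation}\label{EXi}
\E_u[\Xi]=(t)_u^{-1}.
\end{equation}
Averages of multiplicative functions of $M$ are Toeplitz minus Hankel determinants \cite{BR}. Propositions 3.3 and 4.1 of \cite{BE}, in case (III) there, evaluate them as follows.

\begin{prop}[\cite{BE}]\label{BEprop}
Let $\beta_1,\beta_2,\ldots$ be real numbers that decay exponentially, and write $f_\beta(w)=\exp\big(\sum_m\beta_m(w^{-m}-w^m)\big)=\sum_{i\in\Z}f_iw^i$. Then
\begin{equation*}
\E_u\Bigg[\exp\bigg(\sum_{m\ge1}\beta_mp_m\bigg)\Bigg]=\exp\Bigg(\sum_{m\ge1}\Big(\frac{m\beta_m^2}{2}-\beta_{2m}\Big)\Bigg)\det\big[\mathbf{1}_{i=j}-f_{i+j+2}\big]_{i,j\ge u}.
\end{equation*}
\end{prop}

\section{A Discrete Deformed PNG Model}\label{Model}

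We define the growth model in \Cref{Def}, and relate its flat and droplet versions in \Cref{Dual}.

\subsection{The Model}\label{Def}

For integers $a,b,c,m$, set
\begin{equation*}
\pi(c\,|\,a,b)=\frac{t^{(c-a)(c-b)}(t)_\infty}{(t)_{c-a}(t)_{c-b}};\qquad F(m)=\frac{(t)_\infty}{(t)_m}.
\end{equation*}
The function $F$ increases from $0$ to $1$, so it is the distribution function of a random variable $\chi\in\Z_{\ge0}$. For $d\ge0$, we abbreviate $\pi_d(j)=\pi(j\,|\,0,-d)$. Thus $c-\max\{a,b\}$ has law $\pi_{|a-b|}$ under $\pi(\cdot\,|\,a,b)$.

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}
\item For all $a,b\in\Z$, $\pi(\cdot\,|\,a,b)$ is a probability measure, and for all $u\in\Z$,
\begin{equation}\label{product}
\sum_c\pi(c\,|\,a,b)F(u-c)=F(u-a)F(u-b).
\end{equation}
\item If $\xi$ has law $\pi_d$, then $\E\big[\prod_{i=0}^{m-1}(q^\xi-q^i)\big]=q^{-md}$ for each $m\ge0$.
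\item Let $\Phi(a,b;\zeta)$, for $\zeta\in(0,1)$, be the quantile function of $\pi(\cdot\,|\,a,b)$. Then
\begin{equation*}
\big|\Phi(a,b;\zeta)-\Phi(a',b';\zeta)\big|\le\max\big\{|a-a'|,|b-b'|\big\}.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Assume $a\ge b$. If $u<a$, both sides of \eqref{product} vanish. Otherwise it is \eqref{durfee}, with $(j,d,N)=(c-a,a-b,u-a)$. Letting $u\to\infty$ shows that $\pi$ sums to one.

For the second statement, observe that $\prod_{i<m}(q^j-q^i)=q^{mj}(t)_j/(t)_{j-m}$. Multiplying this by $\pi_d(j)$ gives $t^{md}\pi_{d+m}(j-m)$, and we sum over $j$.

For the third, direct substitution gives
\begin{equation*}
\pi(c\,|\,a+1,b)=(1-t^{c-a})\,\pi(c\,|\,a,b)+t^{c-1-a}\,\pi(c-1\,|\,a,b).
\end{equation*}
So a sample from $\pi(\cdot\,|\,a+1,b)$ is obtained from a sample $c$ of $\pi(\cdot\,|\,a,b)$ by adding $1$ with probability $t^{c-a}$. Hence $\Phi$ is nondecreasing in $a$, and by symmetry in $b$. Since also $\Phi(a+1,b+1;\zeta)=\Phi(a,b;\zeta)+1$, the bound follows.
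\end{proof}

We allow the value $-\infty$ by declaring $\pi(\cdot\,|\,a,-\infty)=\pi(\cdot\,|-\infty,a)$ to be the point mass at $a$, and $F(\infty)=1$. Then \eqref{product} remains true.

\begin{definition}
The \emph{discrete $t$-PNG model} is the field $\mathfrak{h}(y,\tau)$, for $\tau\ge0$ and $y\equiv\tau\pmod2$, that evolves as follows. Given all heights up to time $\tau$, the heights $\mathfrak{h}(y,\tau+1)$ are independent, with laws $\pi\big(\cdot\,|\,\mathfrak{h}(y-1,\tau),\mathfrak{h}(y+1,\tau)\big)$. It is \emph{flat} if $\mathfrak{h}(\cdot,0)\equiv0$. It is a \emph{droplet} if $\mathfrak{h}(0,0)=0$ and $\mathfrak{h}(y,0)=-\infty$ for $y\ne0$.
\end{definition}

\begin{rem}
At $A=1$, the series defining $\Psi_A$ in \cite[(3.1)]{ABW} can be summed by the $q$-Chu--Vandermonde identity. The result is $t^{i_2h_2}(t)_\infty/\big((t)_{i_2}(t)_{h_2}\big)$, which is $\pi(c\,|\,a,b)$ with $(i_2,h_2)=(c-a,c-b)$. So $\mathfrak{h}$ is the height function of the complemented vertex model of \cite[Section 3.2]{ABW}. The law $\pi_d$ is also the limiting law of the corank of a uniformly random $N\times(N+d)$ matrix over $\mathbb{F}_q$, as $N\to\infty$.
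\end{rem}

\subsection{Self-Duality}\label{Dual}

The product form of \eqref{product} lets us exchange the two ends of the time interval.

\begin{lem}\label{duality}
Let $\mathfrak{h}$ be flat and let $\mathfrak{g}$ be a droplet. For any $u\in\Z$ and $x\equiv T\pmod2$,
\begin{equation*}
\E\Big[F\big(u-\mathfrak{h}(x,T)\big)\Big]=\E\Bigg[\prod_{i=0}^{T}F\big(u-\mathfrak{g}(2i-T,T)\big)\Bigg].
\end{equation*}
\end{lem}

\begin{proof}
Let $f_1,f_2$ be height profiles on the two parity classes of $\Z$, with $f_2=-\infty$ outside of a finite set. Let $f_1',f_2'$ be the profiles obtained from them after one step. By \eqref{product},
\begin{equation*}
\E\Bigg[\prod_yF\big(u-f_1'(y)-f_2(y)\big)\Bigg]=\prod_{|y-y'|=1}F\big(u-f_1(y')-f_2(y)\big)=\E\Bigg[\prod_{y'}F\big(u-f_1(y')-f_2'(y')\big)\Bigg].
\end{equation*}
Taking $\mathfrak{h}$ and $\mathfrak{g}$ independent, it follows that the expectation of $\prod_yF\big(u-\mathfrak{h}(x+y,\tau)-\mathfrak{g}(y,T-\tau)\big)$ does not depend on $\tau\in[0,T]$. The lemma compares $\tau=T$ with $\tau=0$.
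\end{proof}

\section{Reduction of the Circuit}\label{Reduction}

In \Cref{Gate} we estimate the effect of a single gate, and in \Cref{Couple} we control how the resulting errors accumulate.

\subsection{Intersections With a Random Symplectic Subspace}\label{Gate}

The point of the next lemma is its uniformity in $W$. The restriction of the form to $W$ may have any rank, and the entropy profile does not record this rank.

\begin{lem}\label{intersection}
Let $W$ be a subspace of dimension $2k-d$, with $d\ge0$, in a symplectic space of dimension $4k$ over $\mathbb{F}_q$. Let $Q$ be the image of a fixed nondegenerate subspace of dimension $2k$ under a uniformly random symplectic transformation. Then $\eta=\dim(W\cap Q)$ satisfies
\begin{equation*}
\sum_{j\ge0}4^j\big|\PP[\eta=j]-\pi_d(j)\big|\le Cq^{-2k}.
\end{equation*}
\end{lem}

\begin{proof}
Fix a linearly independent $m$-tuple in $W$, with Gram matrix $\omega$; here $m\le2k$. Let $N_n$ be the number of linearly independent $m$-tuples with Gram matrix $\omega$ in a symplectic space of dimension $2n$. By Witt's theorem, our tuple lies in $Q$ with probability $N_k/N_{2k}$.

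To estimate $N_n$, choose the vectors one at a time. The $(i+1)$-st ranges over an affine subspace of size $q^{2n-i}$, from which at most $q^i$ vectors are excluded. Hence, for $n\in\{k,2k\}$,
\begin{equation*}
\prod_{i=0}^{m-1}\max\{0,1-q^{2i-2n}\}\le q^{\binom m2-2nm}N_n\le1.
\end{equation*}
The left side is at least $1-q^{2m-2n}$, and for $n=2k$ it is also at least $c$. Therefore
\begin{equation*}
\big|q^{2km}N_k/N_{2k}-1\big|\le Cq^{2m-2k}.
\end{equation*}

For any $m\ge1$, the number of independent $m$-tuples in $W$ is $q^{m(2k-d)}\theta$, where $\theta\in[0,1]$ and $1-\theta\le q^{m+d-2k}$. The number of those in $W\cap Q$ is $\prod_{i<m}(q^\eta-q^i)$. We deduce that
\begin{equation*}
\Bigg|\E\bigg[\prod_{i=0}^{m-1}(q^\eta-q^i)\bigg]-q^{-md}\Bigg|\le q^{-md}\big(Cq^{2m-2k}+q^{m+d-2k}\big)\le Cq^{2m-2k}.
\end{equation*}
Let $\xi$ have law $\pi_d$. Dividing by $|\mathrm{GL}_m(\mathbb{F}_q)|=q^{m^2}(t)_m$ and using the second part of \Cref{basic}, we obtain for all $m\ge0$ that
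\begin{equation}\label{moments}
\Bigg|\E\binom{\eta}{m}_q-\E\binom{\xi}{m}_q\Bigg|\le Cq^{2m-m^2-2k}.
\end{equation}

Now we apply M\"obius inversion in the lattice of subspaces, together with the $q$-binomial theorem:
\begin{equation*}
\mathbf{1}_{\eta=j}=\sum_{m\ge j}(-1)^{m-j}q^{\binom{m-j}{2}}\binom{m}{j}_q\binom{\eta}{m}_q;\qquad\sum_{j=0}^m4^jq^{\binom{m-j}{2}}\binom{m}{j}_q=\prod_{i=0}^{m-1}(4+q^i)\le Cq^{\binom m2}.
\end{equation*}
The first identity also holds for $\xi$, and its expectation converges absolutely since $\E\binom{\xi}{m}_q\le Cq^{-m^2}$. By \eqref{moments}, the sum in the lemma is then at most $Cq^{-2k}\sum_mq^{\binom m2+2m-m^2}\le Cq^{-2k}$.
\end{proof}

\subsection{The Coupling}\label{Couple}

We can now compare the circuit with the growth model.

\begin{thm}\label{coupling}
Let $k,T\ge1$, and start the circuit from any stabilizer state. It can be coupled with the discrete $t$-PNG model with initial data $\mathfrak{h}(y,0)=-S(y,0)$, for $|y-x|\le T$, so that
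\begin{equation*}
\E\Big[\big|kT-S(x,T)-\mathfrak{h}(x,T)\big|\Big]\le Cq^{-k}T.
\end{equation*}
\end{thm}

\begin{proof}
Set $D(y,\tau)=k\tau-S(y,\tau)$. We only consider points $(y,\tau)$ with $y\equiv\tau\pmod 2$ and $|y-x|\le T-\tau$.

We first describe one update. Let $V$ be the Lagrangian subspace at time $\tau$, let $y\equiv\tau+1$, and set $a=D(y-1,\tau)$ and $b=D(y+1,\tau)$. Let $W$ be the projection of $V\cap\mathcal{L}_{y+1}$ to $X_{y-1/2}\oplus X_{y+1/2}$. The kernel of this projection is $V\cap\mathcal{L}_{y-1}$, so \eqref{entropy} gives $\dim W=2k+b-a$.

The preimage of $\mathcal{L}_y$ under the gates at time $\tau+1$ is $\mathcal{L}_{y-1}\oplus Q$, where $Q$ is the preimage of $X_{y-1/2}$ under the gate at $y$. Its intersection with $V$ has dimension $\dim(V\cap\mathcal{L}_{y-1})+\dim(W\cap Q)$. Thus
\begin{equation*}
D(y,\tau+1)=a+\dim(W\cap Q)=b+\dim(W^\perp\cap Q^\perp).
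\end{equation*}
We apply \Cref{intersection} to $(W,Q)$ if $a\ge b$, and to $(W^\perp,Q^\perp)$ otherwise. It shows that, given the past, $\eta=D(y,\tau+1)-\max\{a,b\}$ is nonnegative and its law satisfies the bound of that lemma with $d=|a-b|$. Moreover, these variables are conditionally independent for different $y$, as each depends on a different gate.

Next we build the coupling. Let $H$ be the conditional distribution function of $D(y,\tau+1)$ given the past. If $D(y,\tau+1)=j$, use fresh randomness to sample $\zeta(y,\tau+1)$ uniformly from $\big(H(j-1),H(j)\big]$. Given the past, the $\zeta(\cdot,\tau+1)$ are independent and uniform on $(0,1)$, and $D(y,\tau+1)$ is the $\zeta(y,\tau+1)$-quantile of $H$. Hence
\begin{equation*}
\mathfrak{h}(y,\tau+1)=\Phi\big(\mathfrak{h}(y-1,\tau),\mathfrak{h}(y+1,\tau);\zeta(y,\tau+1)\big)
\end{equation*}
defines a discrete $t$-PNG model.

Set $\xi=\Phi\big(a,b;\zeta(y,\tau+1)\big)-\max\{a,b\}$ and $\mathcal{E}(y,\tau+1)=|\eta-\xi|$. If $\mathcal{E}(y,\tau+1)\ge j\ge1$, then for some $i\ge j$ exactly one of $\eta,\xi$ is at least $i$. As they are quantiles at the same point, the conditional probability of this for a given $i$ is the difference of their tail probabilities. By \Cref{intersection}, that is at most $Cq^{-2k}4^{-i}$. So, given the past,
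\begin{equation}\label{errorprob}
\mathcal{E}(y,\tau+1)\ge j\quad\text{has probability at most}\quad\epsilon_j=Cq^{-2k}4^{-j}.
\end{equation}

By the third part of \Cref{basic}, $|D-\mathfrak{h}|$ at $(y,\tau+1)$ is at most $\mathcal{E}(y,\tau+1)$ plus the larger of its values at $(y\pm1,\tau)$. Iterating, $|D(x,T)-\mathfrak{h}(x,T)|$ is at most the sum of $\mathcal{E}$ along some nearest-neighbor path ending at $(x,T)$. This is at most $\sum_{j\ge1}Y_j$, where $Y_j$ is the largest number of points with $\mathcal{E}\ge j$ on any one such path.

It remains to bound $\E[Y_j]$. The two coordinates $\frac12\big(T-\tau\pm(y-x)\big)\in\{0,\ldots,T-1\}$ are monotone along a path. So, for $m\le T$, at most $\binom{T+m-1}{m}^2\le(2eT/m)^{2m}$ sets of $m$ points lie on a common path. The points of such a set have distinct times, and so \eqref{errorprob} gives
\begin{equation*}
\PP[Y_j\ge m]\le(\theta/m)^{2m},\qquad\text{where}\quad\theta=2eT\epsilon_j^{1/2}.
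\end{equation*}
Since $\sum_{m\ge1}\min\{1,(\theta/m)^{2m}\}\le C\theta$ for all $\theta>0$, we find $\E[Y_j]\le Cq^{-k}2^{-j}T$. Summing over $j$ proves the theorem.
\end{proof}

\section{Matching With a Symplectic Average}\label{Match}

The goal of this section is the following exact formula. Its left side is $\PP[\mathfrak{h}(x,T)+\chi\le u]$, with $\chi$ independent of $\mathfrak{h}$.

\begin{thm}\label{matching}
Let $\mathfrak{h}$ be flat, let $u,T\ge1$, and set $n=T+1$. Then
\begin{equation*}
\E\Big[F\big(u-\mathfrak{h}(x,T)\big)\Big]=(t)_\infty^{\binom n2+1}\,\E_u\Big[\Xi\cdot\det\big(1-t^{1/2}M\big)^{-n}\Big].
\end{equation*}
\end{thm}

In \Cref{Field} we write the left side as an entry of a power of a transfer matrix, and in \Cref{Integral} we evaluate that entry.

\subsection{A Field of Partitions}\label{Field}

For partitions $\lambda,\mu,\nu$, define
\begin{equation*}
K(\lambda,\mu)=\sum_\kappa b_\kappa U(\kappa,\lambda)U(\kappa,\mu);\qquad\mathsf{p}(\nu\,|\,\lambda,\mu)=(t)_\infty\frac{b_\lambda b_\mu}{K(\lambda,\mu)}\,\frac{U(\lambda,\nu)U(\mu,\nu)}{b_\nu},
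\end{equation*}
where the (finite, positive) sum is over partitions $\kappa$.

\begin{lem}\label{skew}
For partitions $\lambda,\mu$ of length at most $u$,
\begin{equation}\label{skewidentity}
\sum_{\ell(\nu)\le u}\frac{U(\lambda,\nu)U(\mu,\nu)}{B_\nu}=\frac{K(\lambda,\mu)}{B_\lambda B_\mu}.
\end{equation}
For any partitions $\lambda,\mu$, $\mathsf{p}(\cdot\,|\,\lambda,\mu)$ is a probability measure, under which $\ell(\nu)$ has law $\pi\big(\cdot\,|\,\ell(\lambda),\ell(\mu)\big)$.
\end{lem}

\begin{proof}
We have $\langle gP_\lambda,gP_\mu\rangle=\langle\overline{g}P_\lambda,\overline{g}P_\mu\rangle$. By \eqref{U}, \eqref{Ustar}, and Parseval's identity, the left side of \eqref{skewidentity} therefore equals
\begin{equation*}
\frac{1}{B_\lambda B_\mu}\sum_\kappa B_\kappa U(\kappa,\lambda)U(\kappa,\mu),
\end{equation*}
where $\kappa$ now ranges over all signatures.

Such a $\kappa$ is determined by the partition $\kappa^+$ of its positive parts and the numbers $r_i=u-\kappa'_{1-i}$. These satisfy $u-\ell(\kappa^+)=r_0\ge r_1\ge\cdots$ and are eventually zero. From the definitions,
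\begin{equation*}
U(\kappa,\lambda)=U(\kappa^+,\lambda)\,(t)_{r_0}\prod_{i\ge1}\frac{t^{r_i^2/2}}{(t)_{r_{i-1}-r_i}};\qquad B_\kappa=b_{\kappa^+}\prod_{i\ge1}(t)_{r_{i-1}-r_i}.
\end{equation*}
Hence the summand is $b_{\kappa^+}U(\kappa^+,\lambda)U(\kappa^+,\mu)$ times
\begin{equation*}
\prod_{i\ge1}\frac{t^{r_i^2}(t)_{r_{i-1}}^2}{(t)_{r_{i-1}-r_i}(t)_{r_i}^2}.
\end{equation*}
By \eqref{durfee} with $d=0$, these factors are the transition probabilities of a nonincreasing Markov chain, which is absorbed at $0$ almost surely. So the product sums to one over $(r_1,r_2,\ldots)$, and \eqref{skewidentity} follows.

We may rewrite \eqref{skewidentity} as
\begin{equation*}
\sum_\nu\mathsf{p}(\nu\,|\,\lambda,\mu)F\big(u-\ell(\nu)\big)=F\big(u-\ell(\lambda)\big)F\big(u-\ell(\mu)\big).
\end{equation*}
This also holds when $u=0$ and $\lambda=\mu=\emptyset$, and when $u<\max\{\ell(\lambda),\ell(\mu)\}$, in which case both sides vanish. Letting $u\to\infty$ shows that $\mathsf{p}$ sums to one. Since $F(m)=0$ for $m<0$ and $F(0)\ne0$, these identities determine the law of $\ell(\nu)$ recursively. Comparing with \eqref{product} finishes the proof.
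\end{proof}

Let $U_+$ and $U_+^*$ denote the restrictions of the matrices $U$ and $U^*$ to nonnegative signatures.

\begin{lem}\label{transfer}
Under the notation of \Cref{matching},
\begin{equation*}
\E\Big[F\big(u-\mathfrak{h}(x,T)\big)\Big]=(t)_\infty^{\binom n2}F(u)\,\big(U_+^*U_+\big)^{n}(\emptyset,\emptyset).
\end{equation*}
\end{lem}

\begin{proof}
We construct rows of partitions $(\lambda^0,\ldots,\lambda^\tau)$ with $\lambda^0=\lambda^\tau=\emptyset$, starting from $(\emptyset,\emptyset)$ at $\tau=1$. To obtain the next row, sample $\nu^i$ from $\mathsf{p}(\cdot\,|\,\lambda^{i-1},\lambda^i)$ independently for $1\le i\le\tau$, and set $\nu^0=\nu^{\tau+1}=\emptyset$. By \Cref{skew}, the lengths $\ell(\lambda^i)$ evolve as the droplet heights $\mathfrak{g}(2i-\tau,\tau)$.

We claim that row $\tau$ has law
\begin{equation}\label{rowlaw}
(t)_\infty^{\binom\tau2}\prod_{i=1}^{\tau}\frac{K(\lambda^{i-1},\lambda^i)}{b_{\lambda^{i-1}}}.
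\end{equation}
This is clear for $\tau=1$. If it holds for $\tau$, then rows $\tau$ and $\tau+1$ have joint law
\begin{equation*}
(t)_\infty^{\binom{\tau+1}2}\prod_{i=1}^{\tau-1}b_{\lambda^i}\prod_{i=1}^{\tau}\frac{U(\lambda^{i-1},\nu^i)U(\lambda^i,\nu^i)}{b_{\nu^i}}.
\end{equation*}
Summing over $\lambda^i$ produces $K(\nu^i,\nu^{i+1})$ for $1\le i<\tau$. Since also $U(\emptyset,\nu)=K(\emptyset,\nu)$, the claim follows by induction.

Now insert \eqref{rowlaw} into \Cref{duality}. We have $F\big(u-\ell(\lambda)\big)/b_\lambda=(t)_\infty/B_\lambda$, and $K(\lambda,\mu)/B_\lambda=(U_+U_+^*)(\lambda,\mu)$ by \eqref{skewidentity}. Hence
\begin{equation*}
\E\Big[F\big(u-\mathfrak{h}(x,T)\big)\Big]=(t)_\infty^{\binom T2+T}F(u)\,\big(U_+U_+^*\big)^{T}(\emptyset,\emptyset).
\end{equation*}
This yields the lemma, because $U_+^*(\emptyset,\lambda)=U_+(\lambda,\emptyset)=\mathbf{1}_{\lambda=\emptyset}$.
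\end{proof}

\subsection{Evaluation of the Transfer Matrix}\label{Integral}

Call a function on the torus \emph{invariant} if it is unchanged by permutations and inversions of the $z_i$. Define
\begin{equation*}
\Delta=\prod_i|1-z_i^2|^2\prod_{i<j}\bigg|\frac{(1-z_iz_j)(1-z_i/z_j)}{(1-tz_iz_j)(1-tz_i/z_j)}\bigg|^2;\qquad\mathsf{c}=\prod_i\frac{1}{1-z_i^{-2}}\prod_{i<j}\frac{1-tz_i^{-1}z_j^{-1}}{1-z_i^{-1}z_j^{-1}}.
\end{equation*}
For a continuous symmetric function $f$ and a signature $\lambda$, set $I(f;\lambda)=\int fP_\lambda\mathsf{c}\Delta$. Equivalently,
\begin{equation}\label{Ialt}
I(f;\lambda)=u!\,(1-t)^u\langle fP_\lambda\Theta,1\rangle,\qquad\text{where}\quad\Theta=\prod_i(1-z_i^2)\prod_{i<j}\frac{1-z_iz_j}{1-tz_iz_j}.
\end{equation}

\begin{lem}\label{I}
Let $f$ be invariant.
\begin{enumerate}
\item We have $I(1;\emptyset)\ne0$, and $I(1;\lambda)=0$ for all other nonnegative $\lambda$.
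\item If $\lambda_u=-1$, then $I(f;\lambda)=0$.
\item We have $I(f;\emptyset)=I(1;\emptyset)\,(t)_u\,\E_u[f\,\Xi]$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Theta$ is a power series in $z$ with constant term $1$, and homogeneous polynomials of positive degree are orthogonal to $1$. So the first statement follows from \eqref{Ialt}.

Next, by \eqref{P} and the symmetry of $f\mathsf{c}\Delta$,
\begin{equation}\label{unsym}
I(f;\lambda)=\frac{u!\,(1-t)^u}{B_\lambda}\int f\Delta\cdot z_1^{\lambda_1}\cdots z_u^{\lambda_u}\cdot\mathsf{c}\prod_{i<j}\frac{1-tz_j/z_i}{1-z_j/z_i};
\end{equation}
the zeros of $\Delta$ cancel the poles here. If $\lambda_u=-1$, then the integrand is $(z_u-z_u^{-1})^{-1}$ times a function unchanged by $z_u\mapsto z_u^{-1}$. This gives the second statement.

For the third, take $\lambda=\emptyset$ in \eqref{unsym} and average the integrand over all permutations and inversions. The average of $\mathsf{c}\prod_{i<j}(1-tz_j/z_i)(1-z_j/z_i)^{-1}$ is a constant. Indeed, this is Macdonald's identity \cite[Theorem 2.8]{Mac72} for the root system $C_u$, with parameter $t$ on the short roots and $0$ on the long ones. Hence $I(f;\emptyset)/I(1;\emptyset)=\int f\Delta\big/\int\Delta$. Since $\Delta$ is proportional to $\Xi$ times the eigenvalue density of $M$, we conclude by \eqref{EXi}.
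\end{proof}

\begin{proof}[Proof of \Cref{matching}]
Let $\phi=g\overline{g}=\det(1-t^{1/2}M)^{-1}$, which is invariant. By the Pieri rule for elementary symmetric functions \cite[Chapter III.3]{Mac}, we have $\overline{g}^{-1}P_\lambda=\sum_\kappa R(\lambda,\kappa)P_\kappa$, where $R(\lambda,\kappa)=0$ unless $\lambda_i-1\le\kappa_i\le\lambda_i$ for all $i$. The matrices $U^*$ and $R$ are mutually inverse, and neither increases any part. So the restriction $R_+$ of $R$ to nonnegative signatures satisfies $U_+^*R_+=1$.

Let $f$ be invariant and $\lambda$ be nonnegative. Since $fg=f\phi\,\overline{g}^{-1}$, expanding $I(fg;\lambda)$ in two ways gives
\begin{equation*}
\sum_\nu U(\lambda,\nu)I(f;\nu)=\sum_\kappa R(\lambda,\kappa)I(f\phi;\kappa).
\end{equation*}
By the second part of \Cref{I}, only nonnegative $\kappa$ contribute on the right. Applying $U_+^*$, we obtain $I(f\phi;\cdot)=U_+^*U_+\,I(f;\cdot)$. Iterating this from $f=1$, and using the other two parts of \Cref{I}, we find
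\begin{equation*}
\big(U_+^*U_+\big)^n(\emptyset,\emptyset)=\frac{I(\phi^n;\emptyset)}{I(1;\emptyset)}=(t)_u\,\E_u[\Xi\,\phi^n].
\end{equation*}
The theorem follows from \Cref{transfer}, as $F(u)(t)_u=(t)_\infty$.
\end{proof}

\section{Asymptotics}\label{Asymptotics}

In \Cref{Series} we turn \Cref{matching} into a series of contour integrals. In \Cref{Large} we take its limit and deduce the results on the circuit.

\subsection{A Contour Integral Series}\label{Series}

Recalling $x_a$ from \eqref{vsigma}, define for $t^{1/2}<|w|<t^{-1/2}$
\begin{equation*}
G(w)=\sum_{a\ge1}\log\frac{1+x_aw}{1+x_aw^{-1}};\qquad\varrho(w)=\exp\Bigg(\sum_{m\ge1}\frac{t^m(w^{2m}-w^{-2m})}{2m(1-t^m)}\Bigg).
\end{equation*}
Further set $\gamma_m=t^m/\big(m(1-t^m)\big)$, and for $\boldsymbol{w}=(w_1,\ldots,w_j)$ define
\begin{equation*}
\Gamma(\boldsymbol{w})=\exp\Bigg(\frac12\sum_{m\ge1}\gamma_m\bigg(\sum_{a=1}^j(w_a^m-w_a^{-m})\bigg)^2\Bigg);\qquad\mathcal{D}(\boldsymbol{w})=\det\bigg[\frac{1}{w_aw_b-1}\bigg]_{a,b=1}^j.
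\end{equation*}
Let $\widehat{\Gamma}$ be defined as $\Gamma$, but with the inner sum replaced by its real part; then $|\Gamma|\le\widehat{\Gamma}$. The next estimate is proven in \Cref{Estimate}.

\begin{lem}\label{bound}
If $1<r\le t^{-1/4}$ and $|w_a|=r$ for all $a$, then $\widehat{\Gamma}(\boldsymbol{w})\,|\mathcal{D}(\boldsymbol{w})|\le j^{j/4}(r-1)^{-j}$.
\end{lem}

\begin{prop}\label{series}
Adopt the notation of \Cref{matching}. Then
\begin{equation}\label{seriesformula}
\E\Big[F\big(u-\mathfrak{h}(x,T)\big)\Big]=1+\sum_{j=1}^\infty\frac{(-1)^j}{j!}\oint\cdots\oint\Gamma(\boldsymbol{w})\mathcal{D}(\boldsymbol{w})\prod_{a=1}^j\frac{e^{nG(w_a)}\varrho(w_a)}{w_a^{2u}}\,\frac{dw_a}{2\pi\ii w_a},
\end{equation}
where the contours are positively oriented circles $|w_a|=r$, for any $1<r\le t^{-1/4}$.
\end{prop}

\begin{proof}
Replacing $M$ by $-M$ preserves its law and $\Xi$, so we may use $\det(1+t^{1/2}M)^{-n}$ in \Cref{matching}. Let $\beta_1,\beta_2,\ldots$ be independent real Gaussian variables, where $\beta_m$ has variance $t^m/m$ and mean $m^{-1}t^{m/2}\big((-1)^mn-\mathbf{1}_{2|m}\big)$. Almost surely, $\sum\beta_mw^m$ converges for $|w|<t^{-1/2}$. By \eqref{Xi}, for each fixed $M$,
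\begin{equation*}
\Xi\cdot\det\big(1+t^{1/2}M\big)^{-n}=\E\Bigg[\exp\bigg(\sum_{m\ge1}\beta_mp_m\bigg)\Bigg].
\end{equation*}
We exchange the two expectations, by positivity, and apply \Cref{BEprop}.

The exponential prefactor there has finite expectation, since each $t^m<1$ and the means and variances decay exponentially. We absorb it into the law of $\beta$. Under the resulting law $\widetilde{\PP}$, the $\beta_m$ are independent Gaussians with variances $\gamma_m$ and means
\begin{equation*}
\frac{(-1)^mnt^{m/2}}{m(1-t^m)}-\frac{t^{m/2}\,\mathbf{1}_{2|m}}{m(1-t^{m/2})}.
\end{equation*}
Thus the left side of \eqref{seriesformula} equals $Z\cdot\widetilde{\E}\det[\mathbf{1}_{i=i'}-f_{i+i'+2}]_{i,i'\ge u}$, for some $Z$ independent of $u$.

Expand this determinant in principal minors and insert $f_i=\oint f_\beta(w)w^{-i}\frac{dw}{2\pi\ii w}$. Summing the geometric series over the indices shows that it equals
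\begin{equation*}
1+\sum_{j=1}^\infty\frac{(-1)^j}{j!}\oint\cdots\oint\mathcal{D}(\boldsymbol{w})\prod_{a=1}^j\frac{f_\beta(w_a)}{w_a^{2u}}\,\frac{dw_a}{2\pi\ii w_a}.
\end{equation*}
The function $f_\beta(w)$, evaluated at the means of the $\beta_m$, is $e^{nG(w)}\varrho(w)$. Therefore
\begin{equation*}
\widetilde{\E}\prod_af_\beta(w_a)=\Gamma(\boldsymbol{w})\prod_ae^{nG(w_a)}\varrho(w_a);\qquad\widetilde{\E}\prod_a|f_\beta(w_a)|=\widehat{\Gamma}(\boldsymbol{w})\prod_a\big|e^{nG(w_a)}\varrho(w_a)\big|.
\end{equation*}
By the second equality and \Cref{bound}, we may take the expectation term by term. This gives \eqref{seriesformula} up to the factor $Z$. As $u\to\infty$, the left side of \eqref{seriesformula} tends to $1$, and so does the right side, by \Cref{bound}. Hence $Z=1$.
\end{proof}

\subsection{Large Depth Limit}\label{Large}

We first treat the growth model.

\begin{prop}\label{goe}
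If $\mathfrak{h}$ is flat, then for any $s\in\mathbb{R}$,
\begin{equation*}
\lim_{T\to\infty}\PP\bigg[\frac{\mathfrak{h}(x,T)-\vv T}{2^{-1}\sigma T^{1/3}}\le s\bigg]=F_{\mathrm{GOE}}(s).
\end{equation*}
\end{prop}

\begin{proof}
In \eqref{seriesformula}, take
\begin{equation*}
u=\big\lfloor\vv n+2^{-1}\sigma n^{1/3}s\big\rfloor;\qquad\delta=\sigma^{-1}n^{-1/3};\qquad r=e^\delta;\qquad w_a=e^{\delta\omega_a},
\end{equation*}
where $\omega_a=1+\ii y_a$ and $|y_a|\le\pi/\delta$. The function $G(e^\omega)$ is odd, and \eqref{vsigma} gives $G(e^\omega)=2\vv\omega+\sigma^3\omega^3/3+\mathcal{O}(|\omega|^5)$. So, for fixed $\omega_1,\ldots,\omega_j$, as $n\to\infty$ we have
\begin{equation*}
e^{nG(w_a)}w_a^{-2u}\to e^{\omega_a^3/3-s\omega_a};\qquad\varrho(w_a)\to1;\qquad\Gamma(\boldsymbol{w})\to1;\qquad\delta^j\mathcal{D}(\boldsymbol{w})\to\det\bigg[\frac{1}{\omega_a+\omega_b}\bigg].
\end{equation*}

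To dominate the integrand, write
\begin{equation*}
|1+\alpha e^{\ii\theta}|^2=(1+\alpha)^2\big(1-\varkappa(\alpha)\sin^2(\theta/2)\big),\qquad\text{where}\quad\varkappa(\alpha)=\frac{4\alpha}{(1+\alpha)^2}
\end{equation*}
has positive derivative on $(0,1)$. It follows that the real part of each summand of $G(re^{\ii\theta})$ is maximal at $\theta=0$. Keeping the gain only from the first summand, we get for $|\theta|\le\pi$ that
\begin{equation*}
\operatorname{Re}G(re^{\ii\theta})\le G(r)-\tfrac12\big(\varkappa(x_1r)-\varkappa(x_1/r)\big)\sin^2(\theta/2)\le G(r)-c\,\delta\theta^2.
\end{equation*}
Hence $|e^{nG(w_a)}\varrho(w_a)w_a^{-2u}|\le C_se^{-cy_a^2}$ for large $n$, where $C_s$ may depend on $s$. Moreover, \Cref{bound} gives $\delta^j|\Gamma\mathcal{D}|\le j^{j/4}$. By dominated convergence, \eqref{seriesformula} tends to
\begin{equation*}
\sum_{j=0}^\infty\frac{(-1)^j}{j!}\int_{(1+\ii\mathbb{R})^j}\det\bigg[\frac{1}{\omega_a+\omega_b}\bigg]\prod_{a=1}^je^{\omega_a^3/3-s\omega_a}\frac{d\omega_a}{2\pi\ii}=\sum_{j=0}^\infty\frac{(-1)^j}{j!}\int_{\mathbb{R}_{>0}^j}\det\big[\mathrm{Ai}(v_a+v_b+s)\big]\prod_{a=1}^jdv_a,
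\end{equation*}
where we used $(\omega+\omega')^{-1}=\int_0^\infty e^{-v(\omega+\omega')}dv$. By Ferrari--Spohn \cite{FS}, this Fredholm determinant is $F_{\mathrm{GOE}}(s)$. The left side of \eqref{seriesformula} is $\PP[\mathfrak{h}(x,T)+\chi\le u]$, and the law of $\chi$ does not depend on $T$. The proposition follows.
\end{proof}

\begin{thm}\label{main}
Fix a prime $q$, recall $\vv$ and $\sigma$ from \eqref{vsigma}, and start the circuit from a stabilizer state that is a product over sites.
\begin{enumerate}
\item For every fixed $k\ge1$,
\begin{equation*}
\limsup_{T\to\infty}\E\Big[\big|T^{-1}S(x,T)-(k-\vv)\big|\Big]\le Cq^{-k}.
\end{equation*}
\item If $k=k(T)$ satisfies $q^{-k}T^{2/3}\to0$, then for any $s\in\mathbb{R}$,
\begin{equation*}
\lim_{T\to\infty}\PP\bigg[\frac{(k-\vv)T-S(x,T)}{2^{-1}\sigma T^{1/3}}\le s\bigg]=F_{\mathrm{GOE}}(s).
\end{equation*}
\end{enumerate}
\end{thm}

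\begin{proof}
Since $S(\cdot,0)\equiv0$, \Cref{coupling} couples $kT-S(x,T)$ with the flat height $\mathfrak{h}(x,T)$, up to an expected error of $Cq^{-k}T$. Under the hypothesis of the second statement this error is $o(T^{1/3})$, so that statement follows from \Cref{goe}.

For the first, \Cref{goe} shows that $T^{-1}\mathfrak{h}(x,T)$ tends to $\vv$ in probability. The case $m=1$ of the second part of \Cref{basic} reads $\sum_c\pi(c\,|\,a,b)q^c=q^a+q^b$, whence $\E[q^{\mathfrak{h}(x,T)}]=2^T$. As $\mathfrak{h}\ge0$, the variables $T^{-1}\mathfrak{h}(x,T)$ are therefore uniformly integrable, and they converge to $\vv$ in mean.
\end{proof}

\begin{rem}
We have $0<\vv<\log_q2$. Indeed,
\begin{equation*}
\frac{d}{d\omega}G(e^\omega)=\sum_{a\ge1}\bigg(1-\frac{1-x_a^2}{1+x_a^2+2x_a\cosh\omega}\bigg)
\end{equation*}
is strictly increasing for $\omega>0$, and the sum defining $G(t^{-1/2})$ telescopes to $\log2$. Hence $\log2>\vv\log q$. By \Cref{main}, for every sufficiently large fixed $k$, both bounds in \eqref{old} miss by an amount linear in $T$.
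\end{rem}

\appendix

\section{Proof of \Cref{bound}}\label{Estimate}

Write $w_a=re^{\ii\theta_a}$, and set $\mathsf{C}_m=\sum_a\cos m\theta_a$ and $\mathsf{S}_m=\sum_a\sin m\theta_a$. By the Cauchy determinant,
\begin{equation*}
|\mathcal{D}|=\frac{\prod_{a\ne b}|w_a-w_b|}{\prod_{a,b}|w_aw_b-1|}.
\end{equation*}
Since $|1-e^{\ii\theta}|\le r^{1/2}|1-r^{-1}e^{\ii\theta}|$, we have $|w_a-w_b|\le r^{3/2}|1-r^{-1}e^{\ii(\theta_a-\theta_b)}|$. Inserting the factors with $a=b$ into the numerator, and using $r^{3j(j-1)/2-2j^2}\le r^{-j}$, we obtain
\begin{align*}
|\mathcal{D}|&\le(r-1)^{-j}\prod_{a,b}\frac{|1-r^{-1}e^{\ii(\theta_a-\theta_b)}|}{|1-r^{-2}e^{-\ii(\theta_a+\theta_b)}|}\\
&=(r-1)^{-j}\exp\Bigg(\sum_{m\ge1}\frac{r^{-2m}(\mathsf{C}_m^2-\mathsf{S}_m^2)-r^{-m}(\mathsf{C}_m^2+\mathsf{S}_m^2)}{m}\Bigg)\le(r-1)^{-j}e^{-J},
\end{align*}
where $J=\sum_mm^{-1}(r^{-m}-r^{-2m})\mathsf{C}_m^2$.

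On the other hand, $\log\widehat{\Gamma}=\frac12\sum_m\gamma_m(r^m-r^{-m})^2\mathsf{C}_m^2$. Setting $y=r^m>1$ and using $t\le r^{-4}$, we find
\begin{equation*}
m\gamma_m(y-y^{-1})^2\le\frac{(y-y^{-1})^2}{y^4-1}=\frac{y-1}{y^2}\cdot\frac{y+1}{y^2+1}\le y^{-1}-y^{-2}.
\end{equation*}
Thus $\widehat{\Gamma}\le e^{J/2}$, and so $\widehat{\Gamma}\,|\mathcal{D}|^{1/2}\le(r-1)^{-j/2}$. Finally, each entry of the matrix defining $\mathcal{D}$ has modulus at most $(r-1)^{-1}$, so Hadamard's inequality gives $|\mathcal{D}|^{1/2}\le j^{j/4}(r-1)^{-j/2}$. Multiplying the last two bounds proves the lemma. \qed

\end{document}
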